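\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prob}{Problem}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bV}{{\bf V}}
\newcommand{\bW}{{\bf W}}
\newcommand{\bH}{{\bf H}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\gp}{{\mathfrak p}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbD}{{\mathbb D}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\UM}{{\mathbb U}{\mathbb M}}
\newcommand{\Qp}{{\bbQ^{\rm tree}(\gp)}}
\newcommand{\RO}{{\rm RO}}
\newcommand{\lev}{{\rm lev}}
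\newcommand{\rp}{{\rm rp}_{\bH}}
\newcommand{\rest}{{\restriction}}
\newcommand{\name}[1]{\underset{\sim}{#1}}

\begin{document}

\title{Generic filters for universal forcing notions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{03E40, 03E17}

\begin{abstract}
We give a short proof of the theorem of Ros{\l}anowski and Shelah that a
Cohen real, a dominating real and another Cohen real, added in this order,
yield a generic filter for the forcing notion of a regular universality
parameter. The proof shows that the filter exists without the regularity
assumption. We also deduce that a single step of the Universal Meager
forcing adds it.
\end{abstract}

\maketitle

\section{Introduction}
Shelah \cite{Sh} showed that no large cardinal is needed for a model in which
all projective sets have the Baire property. His construction rests on
{\em sweet\/} forcing notions, such as the Universal Meager forcing $\UM$ and
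the Hechler forcing $\bbD$. Ros{\l}anowski and Shelah \cite{RS04} found many
further examples. A {\em universality parameter\/} $\gp$ determines a family
of {\em narrow\/} closed sets, and a forcing notion $\Qp$ which is related to
these sets as $\UM$ is to the nowhere dense ones. They raised the following
question.

\begin{prob}[Compare {\cite[Problem 5.5]{RS04}}]
\label{question}
For which $\gp$ does $\UM$, or at least a finite iteration of $\UM$, add a
generic filter for $\Qp$?
\end{prob}

In \cite[Theorem 2.1]{RS07} they treated the parameters which are
{\em regular}, the main demand being invariance under permutations of finitely
many coordinates. Their theorem has two halves. A Cohen real followed by a
dominating real gives a narrow tree which includes, up to such permutations,
every narrow tree of the ground model. That tree and one more Cohen real give
a generic filter. The proof, which is the only one known to us, makes the tree
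homogeneous and designs for each half a forcing notion of finite trees. The
permutations then have to be followed through the density arguments.

We replace the single tree by an increasing sequence of narrow sets, which we
call a {\em cover}. Both halves then become short, and neither involves
permutations. The conditions bounded by a cover form a suborder of $\Qp$ with
a countable dense subset, so the generic filter is obtained by restriction. No
homogeneous tree is needed, and no generic tree has to be built or proved
narrow. The cover itself is given by the formula
\[B_n=\bigcap_{k\geq n}\big(U_k\cup U_{k+1}\cup\dots\cup U_{k+d(k)}\big),\]
where the Cohen real picks the clopen sets $U_k$ and $d$ is the dominating
real. We estimate these unions from right to left, which removes the need to
control the growth function of the parameter. Regularity enters only at the
end, to pass between a cover and a single tree. In consequence we can answer
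Problem \ref{question} for all the simplified universality parameters of
\cite{RS07}, regular or not: one copy of $\UM$ suffices.

Several ingredients are borrowed. The division into two halves, the use of
absoluteness of maximal antichains (compare \cite{IS}) and the idea of
intersecting unions of generically chosen clopen sets are in \cite{RS07}. Our
countable dense set is implicit in the first auxiliary forcing of that paper.
The model for the filter is the work of Truss \cite{Tr} on $\UM$, and his
theorem that a dominating real followed by a Cohen real gives a Hechler real
(see also \cite{Pa}). Catching a set infinitely often with a Cohen real and
bounding the waiting time by a dominating real is the argument of Truss
\cite{Tr} and Miller \cite{Mi} for the additivity of category. Our passage
from a cover to one tree is the device used for closed null sets by
Bartoszy\'nski and Shelah \cite{BS}. Solecki's Tukey reduction of $G_\delta$
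ideals with property $(*)$ to the nowhere dense ideal \cite{So} is related to
the construction of the cover, but we do not use it.

Section \ref{params} recalls the definitions and derives the elementary
properties of narrow sets from them. Section \ref{main} proves the theorem.
Section \ref{embed}, which is not needed for the theorem, draws the
consequences for $\UM$ and $\bbD$. No result of \cite{RS04} or \cite{RS07} is
used in the proofs.
\medskip

\noindent{\bf Notation}\quad For background see \cite{BJ} and \cite{Je}.
\begin{enumerate}
\item As in \cite{RS07}, $p\leq q$ means that $q$ is the stronger condition.
Names carry a tilde, $\RO(\bbP)$ is the Boolean completion of $\bbP$, and
$\bbC$ is the Cohen forcing. A {\em universe\/} is a transitive model of ZFC.
\item We fix $\bH:\omega\longrightarrow\omega\setminus 2$ and put
$\cX=\prod_{i<\omega}\bH(i)$ and $\cX_n=\prod_{i<n}\bH(i)$. For
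$A\subseteq\cX$ and $s\subseteq\cX_n$ let
\[A\rest n=\{x\rest n:x\in A\},\qquad [s]=\{x\in\cX:x\rest n\in s\},\]
\[A^{(n)}=\{x\in\cX:(\exists y\in A)(\forall i\geq n)(x(i)=y(i))\}.\]
\item For a non-empty $A\subseteq\cX$ let $T^n_A=\bigcup_{k\leq n}A\rest k$
and $T_A=\bigcup_nT^n_A$. The sets of the form $T_A$ are the {\em infinite
$\bH$--trees}. Those of the form $S=T^n_A$ are the {\em finite $\bH$--trees},
and $\lev(S)=n$. We identify a non-empty closed set $A$ with its code $T_A$,
and we write $[T_A]=A$.
\item $\rp^n$ is the finite group of all sequences
$\bar\pi=\langle\pi_i:i<\omega\rangle$, where $\pi_i$ is a permutation of
$\bH(i)$ and is the identity for $i>n$. It acts on sequences coordinatewise,
so that $\bigcup\{\bar\pi[A]:\bar\pi\in\rp^n\}=A^{(n+1)}$.
\end{enumerate}

\section{Parameters and narrow sets}
\label{params}
We keep only those demands on a universality parameter which the proof uses.

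\begin{definition}[Compare {\cite[Def.~1.2, 1.14]{RS07}}]
\label{par}
A {\em parameter\/} is a pair $\gp=(\cG,F)$, where $F\in\omega^\omega$ and
$\cG$ is a set of triples $(S,a,b)$, with $S$ a finite $\bH$--tree and
$a\leq b\leq\lev(S)$, such that:
\begin{enumerate}
\item[(i)] if $(S,a,b)\in\cG$, $S'$ is a finite $\bH$--tree,
$\lev(S)\leq\lev(S')$, $S'\cap\cX_{\lev(S)}\subseteq S$ and
$b\leq b'\leq\lev(S')$, then $(S',a,b')\in\cG$;
\item[(ii)] if $(S,a,b),(S',a',b')\in\cG$, $0<a$, $b<a'$ and
$F(b')<\lev(S)=\lev(S')$, then $(S^*,a,F(b'))\in\cG$ for some tree
$S^*\supseteq S\cup S'$ of the same level.
\end{enumerate}
The parameter is {\em invariant\/} if in addition:
\begin{enumerate}
\item[(iii)] if $(S,a,b)\in\cG$ and $\bar\pi\in\bigcup_n\rp^n$, then
$(\bar\pi[S],a,b)\in\cG$;
\item[(iv)] for every $m$ there is $(S,a,b)\in\cG$ with $a>m$.
\end{enumerate}
\end{definition}

\begin{remark}
\label{compare}
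Every simplified universality parameter of \cite{RS07} is a parameter: (i) is
an instance of clause $(\beta)$ of \cite[Def.~1.2]{RS07}, and (ii) is clause
$(\delta)$ with $\{\langle\rangle\}$ as the auxiliary tree. Every regular
universality parameter is invariant. Indeed, regularity means (iii) together
with suitability, and clause (b) of suitability \cite[Def.~1.5]{RS07} supplies,
for each $m$, a triple in $\cG$ whose second entry exceeds $m$.
\end{remark}

\begin{definition}[See {\cite[Def.~1.3, 1.5]{RS07}}]
Let $\gp$ be a parameter.
\begin{enumerate}
\item A non-empty closed set $A\subseteq\cX$ (or its tree) is {\em narrow\/}
if for infinitely many $a$ there is $b>a$ with $(T^{b+1}_A,a,b)\in\cG$. The
ideal generated by the narrow sets is $\cI^0_\gp$.
\item {\bf A condition} in $\Qp$ is a pair $(N,A)$ with $N<\omega$ and $A$
narrow.

\noindent{\bf The order:} $(N,A)\leq(N',A')$ if $N\leq N'$, $A\subseteq A'$
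and $A\rest N=A'\rest N$.
\end{enumerate}
\end{definition}

We assume throughout that there is a narrow set, since otherwise $\Qp$ is
empty. For invariant parameters this is automatic, by \ref{basic}(4) below.

\begin{definition}
A set $A\subseteq\cX$ is {\em $(m,n)$--small\/} if there is $(S,a,b)\in\cG$
with
\[m<a,\qquad \lev(S)\leq n,\qquad A\rest\lev(S)\subseteq S.\]
It is {\em $m$--small\/} if it is $(m,n)$--small for some $n$.
\end{definition}

Note that if $A$ is $(m,n)$--small, then $m<n$, and every $A'$ with
$A'\rest n\subseteq A\rest n$ is $(m',n)$--small for all $m'\leq m$.

\begin{lemma}
\label{basic}
Let $A,A'\subseteq\cX$ be non-empty and closed.
\begin{enumerate}
\item $A$ is narrow if and only if it is $m$--small for every $m$.
\item If $A$ is $(m,n)$--small and $A'$ is $n$--small, then $A\cup A'$ is
$m$--small.
\item Finite unions and non-empty closed subsets of narrow sets are narrow.
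Thus the non-empty closed members of $\cI^0_\gp$ are exactly the narrow sets.
\item If $\gp$ is invariant, then singletons are narrow, and $A^{(n)}$ is
narrow whenever $A$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
(1)\quad A narrow set is $m$--small by definition. Conversely, let $(S,a,b)$
witness that $A$ is $m$--small, and put $b'=\lev(S)+1$. Then $m<a<b'$, and
$(T_A^{b'+1},a,b')\in\cG$ by (i).

\noindent(2)\quad Take witnesses $(S,a,b)$ and $(S',a',b')$, so that
$m<a\leq b\leq n<a'$. Let $L$ exceed $\lev(S)$, $\lev(S')$ and $F(b')$. By
(i), both $(T^L_A,a,b)$ and $(T^L_{A'},a',b')$ are in $\cG$. Applied to them,
(ii) gives a witness for $A\cup A'$.

\noindent(3)\quad This follows from (1) and (2).

\noindent(4)\quad Given $x\in\cX$ and $m$, take $(S,a,b)$ as in (iv) and move
a maximal node of $S$ onto $x\rest\lev(S)$ by a permutation. By (iii), $\{x\}$
is $m$--small. Also by (iii), permutations preserve narrowness, and $A^{(n)}$
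is a finite union of permuted copies of $A$.
\end{proof}

For conditions $p=(N,A)$ and $p'=(N',A')$ put
$p\vee p'=(\max(N,N'),A\cup A')$. This is a condition by \ref{basic}(3), and
the definition of the order gives
\begin{enumerate}
\item[$(\otimes)$] if $p,p'\leq r$, then $p,p'\leq p\vee p'\leq r$.
\end{enumerate}
So $p,p'$ are compatible if and only if $p,p'\leq p\vee p'$. This holds
whenever $N=N'$ and $A\rest N=A'\rest N$, hence antichains are countable.
Narrowness, inclusion, the order and compatibility are arithmetical in $\bH$,
$\gp$ and the trees involved. In particular they are absolute.

\section{Covers and generic filters}
\label{main}
A {\em cover of\/} a universe $\bV$ is an increasing sequence
$\langle B_n:n<\omega\rangle$ of narrow sets, in some larger universe, such
that each narrow set coded in $\bV$ is included in some $B_n$.

\begin{theorem}
\label{thm}
Let $\bV\subseteq\bV^*\subseteq\bV^{**}$ be universes and let $\gp\in\bV$ be a
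parameter.
\begin{enumerate}
\item If $\bV^*$ contains a cover of $\bV$ and
$c\in\omega^\omega\cap\bV^{**}$ is a Cohen real over $\bV^*$, then $\bV^{**}$
contains a filter $G\subseteq(\Qp)^{\bV}$ generic over $\bV$.
\item If $c\in\omega^\omega\cap\bV^*$ is a Cohen real over $\bV$ and
$d\in\omega^\omega\cap\bV^{**}$ is dominating over $\bV^*$, then $\bV^{**}$
contains a cover of $\bV$.
\item Let $\gp$ be invariant. A universe $\bW\supseteq\bV$ contains a cover of
$\bV$ if and only if it contains a narrow tree $T$ such that
\begin{enumerate}
\item[$(\circledast)$] for every closed $A\in\cI^0_\gp$ coded in $\bV$ there
is $n<\omega$ with $A\subseteq\bigcup\{[\bar\pi[T]]:\bar\pi\in\rp^n\}$.
\end{enumerate}
\end{enumerate}
\end{theorem}

For regular $\gp$, Remark \ref{compare} and (3) allow us to replace ``a cover
of $\bV$'' in (1) and (2) by ``a narrow tree satisfying $(\circledast)$''. The
resulting two statements are exactly \cite[Theorem 2.1]{RS07}.

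\begin{proof}
(1)\quad Let $\langle B_n:n<\omega\rangle\in\bV^*$ be a cover. Put
$\bbQ=(\Qp)^{\bV}$ and
\[\bbR=\big\{(N,A)\in(\Qp)^{\bV^*}:(\exists n)(A\subseteq B_n)\big\}.\]
Then $\bbQ\subseteq\bbR$, and both are closed under $\vee$. By $(\otimes)$,
compatibility has the same meaning in $\bbQ$, in $\bbR$ and in
$(\Qp)^{\bV^*}$.

\begin{claim}
\label{suborder}
In $\bV^*$, the order $\bbR$ has a countable dense subset, and every maximal
antichain $\cA\in\bV$ of $\bbQ$ is maximal in $\bbR$.
\end{claim}

\begin{proof}[Proof of the Claim]
Given $(N,A)\in\bbR$, take $n\geq N$ with $A\subseteq B_n$. Then
\[(N,A)\leq\big(n,\;B_n\cap[A\rest n]\big)\in\bbR,\]
and there are only countably many conditions of the form $(n,B_n\cap[s])$ with
$s\subseteq\cX_n$. Next, $\cA$ is countable in $\bV$, so ``every condition of
$\Qp$ is compatible with a member of $\cA$'' is a $\Pi^1_1$ statement about a
real of $\bV$. By Mostowski's absoluteness theorem it remains true in $\bV^*$.
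\end{proof}

As $\bbR$ has a countable dense subset $\{q_j:j<\omega\}$, the Cohen real
yields a filter $G^*\subseteq\bbR$ generic over $\bV^*$. (Start with $q_0$,
and at step $k$ pass to $q_{c(k)}$ if it is stronger than the current
condition.) Let $G=G^*\cap\bbQ\in\bV^{**}$. It is a filter by $(\otimes)$, and
by the Claim it meets every maximal antichain of $\bbQ$ lying in $\bV$.
\medskip

\noindent(2)\quad In $\bV$, make for each $m$ an $\omega$--list of all pairs
$(n,s)$ such that $\emptyset\neq s\subseteq\cX_n$ and $[s]$ is $(m,n)$--small.
If $A$ is narrow, then by \ref{basic}(1) each list contains a pair of the form
$(n,A\rest n)$. In $\bV^*$, put $m_0=0$, let $(m_{k+1},s_k)$ be entry number
$c(k)$ on list number $m_k$, and put $U_k=[s_k]$. In $\bV^{**}$, define an
increasing sequence of closed sets by
\[B_n=\bigcap_{k\geq n}\big(U_k\cup U_{k+1}\cup\dots\cup U_{k+d(k)}\big).\]

Each $U_k$ is $(m_k,m_{k+1})$--small. By \ref{basic}(2) and induction on
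$l-k$, the union $U_k\cup(U_{k+1}\cup\dots\cup U_l)$ is $m_k$--small for all
$k\leq l$. Hence $B_n$ is $m_k$--small for all $k\geq n$. Since the $m_k$
increase strictly, $B_n$ is narrow unless it is empty.

Let $A$ be a narrow set coded in $\bV$. Whatever $c\rest k$ is, some value of
$c(k)$ makes $A\subseteq U_k$. As $c$ is Cohen over $\bV$, we have
$A\subseteq U_k$ for infinitely many $k$. The function
$f(k)=\min\{j:A\subseteq U_{k+j}\}$ belongs to $\bV^*$, so there is $n$ with
$f(k)\leq d(k)$ for all $k\geq n$. Then $A\subseteq B_n$. In particular only
finitely many $B_n$ are empty, and after deleting them we have a cover.
\medskip

\noindent(3)\quad If $T$ is narrow and satisfies $(\circledast)$, then
$\langle[T]^{(n)}:n<\omega\rangle$ is a cover by \ref{basic}(4).

Conversely, let $\langle B_k:k<\omega\rangle$ be a cover. Using
\ref{basic}(4), choose $0=m_0<m_1<\dots$ so that $B_k^{(m_k)}$ is
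$(m_k,m_{k+1})$--small, and let
\[B=\big\{x\in\cX:(\forall k)(\exists y\in B_k)
\big(x\rest[m_k,m_{k+1})=y\rest[m_k,m_{k+1})\big)\big\}.\]
This set is non-empty and closed. It is narrow because
$B\rest m_{k+1}\subseteq B_k^{(m_k)}\rest m_{k+1}$ for every $k$. A point of
$B_k$ lies in $B_l$ for all $l\geq k$, so replacing its first $m_k$ coordinates
by those of a point of $B$ moves it into $B$. Thus $B_k\subseteq B^{(m_k)}$,
and by \ref{basic}(3) the tree $T_B$ satisfies $(\circledast)$.
\end{proof}

\section{Complete embeddings}
\label{embed}
Recall that $\UM$ is defined like $\Qp$, with the non-empty closed nowhere
dense subsets of $2^\omega$ in place of the narrow sets. The forcing $\bbD$
consists of the pairs $(N,f)\in\omega\times\omega^\omega$, where
$(N,f)\leq(N',f')$ if $N\leq N'$, $f\leq f'$ everywhere and
$f\rest N=f'\rest N$. We use the following standard facts (see \cite{BJ} and
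\cite[\S5]{Bl}).
\begin{enumerate}
\item[(a)] Both forcings add Cohen reals, $\bbD$ adds a dominating real, and
$\UM$ makes the union of the meager sets coded in the ground model meager.
\item[(b)] For $x\in2^\omega$ and a partition $\bar I$ of $\omega$ into
consecutive finite intervals $I_i$, let $M(x,\bar I)$ be the set of all
$y\in2^\omega$ which agree with $x$ on only finitely many of the $I_i$. These
sets are meager, and each meager set is included in one of them. Moreover,
$M(z,\bar J)\subseteq M(x,\bar I)$ if and only if almost every $I_i$ includes
some $J_j$ on which $x$ and $z$ agree.
\end{enumerate}

The corollary below strengthens \cite[Corollary 2.2]{RS07}, which concerns
regular parameters and two copies of $\UM$ or of $\bbD$. The last paragraph of
its proof is a forcing version of the known combinatorial analysis of the
meager ideal (compare \cite{Bl}, \cite{PR}).

\begin{corollary}
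For every parameter $\gp$, the forcing $\Qp$ embeds completely into
$\RO(\bbD*\name{\bbD})$ and into $\RO(\UM)$, and hence also into
$\RO(\UM*\name{\UM})$.
\end{corollary}

\begin{proof}
Write $\bbP\lessdot\bbP'$ if $\RO(\bbP)$ is isomorphic to a complete subalgebra
of $\RO(\bbP')$.

First, {\em if $\bbP$ forces that there is a cover of $\bV$, then
$\Qp\lessdot\bbP\times\bbC$.} Let $\name{\bbR}$ name the order from the proof
of \ref{thm}(1). The natural map of $\Qp$ into $\bbP*\name{\bbR}$ preserves
order and incompatibility, and by Claim \ref{suborder} it preserves maximal
antichains. In $\bV^{\bbP}$ the product $\bbR\times\bbC$ is atomless and has a
countable dense subset. So it is equivalent to $\bbC$, and
$\bbR\lessdot\bbC$.

Second, {\em $\bbP\times\bbC\lessdot\bbP$ for $\bbP\in\{\bbD,\UM\}$.} Since
$\bbC\lessdot\bbP$, it suffices to show that $\bbP\times\bbP\lessdot\bbP$. Let
$E$ be the dense subset of $\bbP\times\bbP$ consisting of the pairs of
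conditions with the same $N$. In $\bbD$, the conditions with even $N$ form a
dense copy of $E$: separate the even and the odd coordinates. In $\UM$, the
conditions $(N,A)$ with $|A\rest N|\geq2$ are dense. For these, the longest
common initial segment $\sigma$ of the points of $A$ does not change under
extension. Those with a given $\sigma$ form a copy of $E$: separate the parts
of $A$ above $\sigma^\frown\langle0\rangle$ and $\sigma^\frown\langle1\rangle$.
So $\RO(\UM)$ is a countable power of $\RO(\UM\times\UM)$, and the latter
embeds diagonally.

It remains to see that $\bbD*\name{\bbD}$ and $\UM$ add covers of $\bV$. For
$\bbD*\name{\bbD}$ this is immediate from (a) and \ref{thm}(2).

In $\bV^{\UM}$, let $M(x,\bar I)$ include all meager sets coded in $\bV$. As
$x\notin M(x,\bar I)$, the real $x$ is Cohen over $\bV$. By \ref{thm}(2) it is
enough to check that $i\mapsto\max I_i$ is dominating over $\bV[x]$. Let
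$f\in\omega^\omega\cap\bV[x]$ be increasing, with a $2^{<\omega}$--name
$\name{f}$. In $\bV$, choose $z$ and $\bar J$ so that for all $j$ and all
$\sigma\in2^{\min J_j}$,
\[\sigma\cup(z\rest J_j)\ \Vdash\ \name{f}(\min J_j)\leq\max J_j.\]
(Given $\min J_j$, lengthen a common tail until it decides
$\name{f}(\min J_j)$ after each of the finitely many $\sigma$, and then
lengthen it beyond the values decided.) By (b), almost every $I_i$ includes
some $J_j$ on which $x$ and $z$ agree. For such $i$ we get
$f(i)\leq f(\min J_j)\leq\max J_j\leq\max I_i$.
\end{proof}

\begin{remark}
The universality parameters of \cite[\S2.3]{RS04} are more general than the
simplified ones of \cite{RS07}. We make no claim about Problem \ref{question}
for those which fall outside Definition \ref{par}.
\end{remark}

\end{document}
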